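\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Num}{\mathrm{Num}}
\newcommand{\IK}{\mathrm{I}}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{lemm}[Theorem]{Lemma}
\newtheorem{Fact}[Theorem]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[Theorem]{Remark}

\begin{document}

\title[12 rational curves: a short proof]{A short proof of the bound of 12 rational curves on Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rams and Sch\"utt showed that on an Enriques surface with smooth K3 cover and degree above $12d^2$, no more than 12 rational curves have degree $\leq d$. We give a short proof based on the Hodge index theorem and an eigenvalue estimate for triangle-free graphs. It applies to every Enriques surface without quasi-elliptic fibrations, and to nef divisors in place of polarizations.
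\end{abstract}

\maketitle

\section{Introduction}

An Enriques surface may carry infinitely many rational curves, but few of them can have small degree compared with the degree of the surface. To make this precise, let $Y$ be an Enriques surface over an algebraically closed field $k$, and let $H$ be a polarization, i.e.\ a very ample divisor. For a positive integer $d$, put
\[
S_d:=\#\{\text{rational curves } C\subset Y \text{ with } C.H\leq d\}.
\]
Curves are irreducible and reduced, and they may be singular. We say that $Y$ has a smooth K3 cover if $\mathrm{char}(k)\neq 2$, or if $\mathrm{char}(k)=2$ and $Y$ is neither classical nor supersingular. The purpose of this note is a short proof of the main result of \cite{RS}.

\begin{Theorem}[Rams--Sch\"utt]
\label{thm}
If $Y$ has a smooth K3 cover and $H^2>12d^2$, then
\[
S_d\leq 12.
\]
\end{Theorem}

The value $12$ is attained \cite[Prop.~1.2]{RS}. Moreover, for $d>1$ and $\mathrm{char}(k)\neq 2,5$ there is an example with $H^2=12d^2-2$ and $S_d\geq 13$ \cite[Prop.~11.1]{RS}.

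The proof in \cite{RS} develops the methods used for K3 surfaces in \cite{Deg} and \cite{RS24}. It treats eleven configurations of fibre components separately, and it enumerates configurations of bisections. Its tools include Mordell--Weil heights on the K3 cover, the classifications of rational elliptic surfaces and of Enriques surfaces with finite automorphism group, and the optimization of explicit quadratic forms. We need none of these. Our argument has two steps.
\begin{enumerate}
\item Among any 13 curves of degree $\leq d$, there are at most three whose sum defines a genus one fibration. Otherwise the dual graph would be triangle-free, with at most 20 edges and with four eigenvalues $\geq 2$. One trace computation shows that no such graph exists (Section~\ref{s:graphs}).
\item This fibration has at most two multisections of degree $\leq d$. If it has one, then it has at most ten rational fibre components of degree $\leq d$ (Section~\ref{s:fibr}). If it has none, the Euler number gives the bound.
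\end{enumerate}
The assumption on the K3 cover enters only in the Euler number count, so we obtain a more general statement.

\begin{Theorem}
\label{thm:gen}
Let $Y$ be any Enriques surface and $H$ a nef divisor with $H^2>12d^2$. If $S_d>12$, then all rational curves $C$ with $C.H\leq d$ are fibre components of a single quasi-elliptic fibration.
\end{Theorem}

From \cite{RS} we retain the use of the Hodge index theorem on the dual graph, and the plan of counting fibre components and multisections separately. The Euler number count is that of \cite[Cor.~3.2]{RS}, and the lower bounds on fibres in Section~\ref{s:fibr} correspond to \cite[Lemma~5.1]{RS}. The new ingredients are the first step and the bound of two multisections.

The technique of the first step is familiar elsewhere. The vanishing of $\tr A^3$ for the adjacency matrix $A$ is a standard tool for triangle-free graphs (see e.g.\ \cite{Csi}). Summing a polynomial of controlled sign is in the spirit of \cite{DGS} and of Elkies' bound for lines on surfaces (see \cite[\S2.3]{DR}). No result of these papers, or of \cite{RS}, is used in our proofs.

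\section{Set-up}
\label{s:setup}

From now on, $Y$ is an arbitrary Enriques surface and $H$ is a nef divisor with
\[
H^2>12d^2.
\]
We write $\deg(D)=D.H$, denote numerical equivalence by $\equiv$, and let $\Gamma$ be the set of rational curves of degree at most $d$. Thus $S_d=\#\Gamma$.

We rely on the following textbook facts.

\begin{Fact}[{\cite[Ch.~1]{CDL}}]
\label{f:num}
The lattice $\Num(Y)$ is even and unimodular of signature $(1,9)$. Since $K_Y\equiv 0$, every curve $C\subset Y$ satisfies $C^2\geq -2$.
\end{Fact}

A \emph{half-pencil} is an effective divisor $E$ such that $2E$ is a fibre of a genus one fibration $Y\to\PP^1$. We denote the fibration by $|2E|$. A curve $C$ is either a fibre component, with $C.E=0$, or a \emph{multisection}, with $C.E\geq 1$.

\begin{Fact}[{\cite[Cor.~2.2.9, Thm.~4.10.3]{CDL}; see also \cite[\S2]{MMV}}]
\label{f:pencil}
\leavevmode
\begin{enumerate}
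\item[(i)] Half-pencils are primitive in $\Num(Y)$. If $D\neq 0$ is effective and nef with $D^2=0$, then $D\equiv nE$ for a half-pencil $E$ and an integer $n\geq 1$.
\item[(ii)] A genus one fibration on $Y$ has at most two multiple fibres, and these have multiplicity two.
\item[(iii)] If $Y$ has a smooth K3 cover, then every genus one fibration on $Y$ is elliptic.
\end{enumerate}
\end{Fact}

Thus a fibre $F$ is either \emph{simple}, $F=D$, or \emph{double}, $F=2D$, where $D$ is a divisor from Kodaira's list. Let $m_F$ be the number of its components. We need only this part of the list.

\begin{Fact}[{\cite[\S2.2]{CDL}}]
\label{f:kod}
If $m_F\leq 4$, then $D$ is reduced. In general, after omitting one component of multiplicity one in $D$, the remaining components span a negative-definite root lattice $R_F$ of rank $m_F-1$. It is $A_2$ if $m_F=3$, and it is $A_4$ or $D_4$ if $m_F=5$.
\end{Fact}

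\begin{Fact}[{\cite[Prop.~5.1.6]{CD}}]
\label{f:euler}
For an elliptic fibration on $Y$, the Euler numbers of the fibres satisfy $\sum_F e(F)\leq e(Y)=12$. Here $e(F)=0$ if $F$ is supported on a smooth elliptic curve, and $e(F)\geq m_F$ otherwise. In particular, the fibres contain at most 12 rational curves in total.
\end{Fact}

The hypothesis on $H^2$ will be used only through the next lemma.

\begin{lemm}
\label{lem:hodge}
Let $w>0$. If $D$ is effective and $\deg(D)\leq wd$, then $D^2<w^2/12$.
\end{lemm}

\begin{proof}
Since $H$ is nef, $\deg(D)\geq 0$. The Hodge index theorem gives
\[
D^2\leq \frac{(D.H)^2}{H^2}\leq\frac{w^2d^2}{H^2}<\frac{w^2}{12}.\qedhere
\]
\end{proof}

\section{Fibrations of small degree}
\label{s:fibr}

In this section we fix a half-pencil $E$ such that
\begin{equation}
\label{eq:E}
\deg(E)\leq 3d \quad\text{and}\quad \Gamma \text{ contains a multisection of } |2E|.
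\end{equation}

\begin{lemm}
\label{lem:multi}
\leavevmode
\begin{enumerate}
\item[(i)] $\Gamma$ contains at most two multisections of $|2E|$.
\item[(ii)] $\deg(E)>2d$.
\end{enumerate}
\end{lemm}

\begin{proof}
By Lemma~\ref{lem:hodge}, an effective divisor of degree at most $12d$ has square less than $12$.

(i) Suppose that $B_1,B_2,B_3\in\Gamma$ are distinct multisections. Then the divisor $3E+B_1+B_2+B_3$ has degree at most $12d$ and square at least $18-6=12$, a contradiction.

(ii) Let $B\in\Gamma$ be a multisection. If $\deg(E)\leq 2d$, then $5E+2B$ has degree at most $12d$ and square at least $20-8=12$, again a contradiction.
\end{proof}

\begin{rem}
The divisor in (i) also occurs as the coefficient of $d$ in the polarization of \cite[Prop.~11.1]{RS}, the example with 13 curves in degree $12d^2-2$.
\end{rem}

We turn to the fibre components. Since $E$ is primitive and isotropic in $\Num(Y)$, the lattice $L=E^\perp/\ZZ E$ is even, unimodular and negative-definite of rank $8$. The natural map $\bigoplus_F R_F\to L$ preserves the intersection form, and it is injective because its source is definite. Hence
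\begin{equation}
\label{eq:rank}
\sum_F (m_F-1)\leq 8.
\end{equation}
Call a fibre \emph{full} if all its components belong to $\Gamma$.

\begin{lemm}
\label{lem:full}
At most two fibres of $|2E|$ are full.
\end{lemm}

\begin{proof}
Every fibre has degree greater than $4d$ by Lemma~\ref{lem:multi}~(ii). By Fact~\ref{f:kod}, a full fibre with $m_F\leq 4$ has degree at most $m_Fd$ if it is simple, and at most $2m_Fd$ if it is double. So a full simple fibre has $m_F\geq 5$, and a full double fibre has $m_F\geq 3$.

Suppose that there are three full fibres. At least one is simple by Fact~\ref{f:pencil}~(ii), so \eqref{eq:rank} forces them to have $3$, $3$ and $5$ components. Then $L$ contains two mutually orthogonal sublattices of rank $4$. One is $A_2\oplus A_2$, of determinant $9$. The other is $A_4$ or $D_4$, of determinant $5$ or $4$.

Their primitive closures are orthogonal complements of each other in the unimodular lattice $L$, so they have the same determinant. It divides two coprime numbers and therefore equals $1$. This is impossible, as the rank of a definite even unimodular lattice is divisible by $8$.
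\end{proof}

\begin{prop}
\label{prop:fibr}
If there is a half-pencil $E$ satisfying \eqref{eq:E}, then $\#\Gamma\leq 12$.
\end{prop}

\begin{proof}
A fibre $F$ contains $m_F$ curves of $\Gamma$ if it is full, and at most $m_F-1$ otherwise. By \eqref{eq:rank} and Lemma~\ref{lem:full}, there are at most $8+2$ fibre components in $\Gamma$. By Lemma~\ref{lem:multi}~(i), there are at most two further curves.
\end{proof}

\section{Triangle-free graphs}
\label{s:graphs}

The following lemma will provide a half-pencil of degree at most $3d$.

\begin{lemm}
\label{lem:graph}
Let $A$ be the adjacency matrix of a simple triangle-free graph with $13$ vertices and $q\leq 20$ edges. Then $A$ has at most three eigenvalues $\geq 2$, counted with multiplicity.
\end{lemm}

\begin{proof}
Let $\lambda$ be the largest eigenvalue. Since $A$ is symmetric with non-negative entries, all eigenvalues lie in $[-\lambda,\lambda]$. The Rayleigh quotient of the vector $(1,\dots,1)$ gives
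\begin{equation}
\label{eq:upper}
q\leq \tfrac{13}{2}\lambda.
\end{equation}
Consider the polynomial
\[
f(x)=(x+\lambda)(2x+1)^2=4x^3+4(\lambda+1)x^2+(4\lambda+1)x+\lambda.
\]
It is non-negative at every eigenvalue, and increasing for $x\geq 0$. Counting closed walks gives $\tr A=\tr A^3=0$ and $\tr A^2=2q$.

Suppose that four eigenvalues are $\geq 2$. Then $\lambda\geq 2$ and
\begin{align*}
8(\lambda+1)q+13\lambda=\tr f(A)&\geq f(\lambda)+3f(2)\\
&=8\lambda^2(\lambda+1)+77\lambda+150.
\end{align*}
Equivalently,
\begin{equation}
\label{eq:lower}
q\geq \lambda^2+8+\frac{43}{4(\lambda+1)}.
\end{equation}
The right-hand side is increasing for $\lambda\geq 2$. At $\lambda=3.1$ its last term is $43/16.4>2.6$, so its value exceeds $9.61+8+2.6>20$. As $q\leq 20$, we must have $\lambda<3.1$. But then the last term of \eqref{eq:lower} still exceeds $2.6$, and
\[
q>\lambda^2+10.6>\lambda^2+\left(\tfrac{13}{4}\right)^2\geq\tfrac{13}{2}\lambda.
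\]
This contradicts \eqref{eq:upper}.
\end{proof}

\section{Proof of Theorems \ref{thm} and \ref{thm:gen}}

It remains to apply Lemma~\ref{lem:graph} to curves in $\Gamma$.

\begin{lemm}
\label{lem:small}
If $\#\Gamma>12$, then $Y$ has a half-pencil of degree at most $3d$.
\end{lemm}

\begin{proof}
Choose distinct curves $C_1,\dots,C_{13}\in\Gamma$. We claim that some sum of one, two or three of them has non-negative square.

If not, then $C_i^2=-2$ for all $i$, $C_i.C_j\in\{0,1\}$ for $i\neq j$, and no three of the curves meet pairwise. Hence their Gram matrix is $A-2I$, where $A$ is the adjacency matrix of a simple triangle-free graph. If this graph has $q$ edges, Lemma~\ref{lem:hodge} gives
\[
2q-26=(C_1+\dots+C_{13})^2<\tfrac{169}{12}<15,
\]
so $q\leq 20$. Since $\Num(Y)$ has signature $(1,9)$, the Gram matrix has at most nine negative eigenvalues. Thus $A$ has at least four eigenvalues $\geq 2$. This contradicts Lemma~\ref{lem:graph} and proves the claim.

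Let $D$ be a sum as in the claim with the fewest summands. Then $\deg(D)\leq 3d$, so $D^2<9/12$ by Lemma~\ref{lem:hodge}, and therefore $D^2=0$. Moreover, $D$ is nef. Indeed, a curve $C$ with $D.C<0$ would be a summand of $D$ with $C^2=-2$. Then $D-C\neq 0$ and $(D-C)^2=-2D.C-2\geq 0$, contrary to the choice of $D$.

By Fact~\ref{f:pencil}~(i), $D\equiv nE$ for a half-pencil $E$ and some $n\geq 1$. Hence $\deg(E)\leq\deg(D)\leq 3d$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:gen}}
Assume that $\#\Gamma>12$, and let $E$ be a half-pencil as in Lemma~\ref{lem:small}. By Proposition~\ref{prop:fibr}, $\Gamma$ contains no multisection of $|2E|$, so it consists of fibre components. By Fact~\ref{f:euler}, the fibration is not elliptic, so it is quasi-elliptic. \qed

\subsection*{Proof of Theorem \ref{thm}}
A polarization is nef, and $Y$ has no quasi-elliptic fibration by Fact~\ref{f:pencil}~(iii). So Theorem~\ref{thm:gen} gives $S_d\leq 12$. \qed

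\begin{rem}
The exception in Theorem~\ref{thm:gen} is necessary. Let $|2E|$ be quasi-elliptic, let $H_0$ be ample, and put $d=2H_0.E$. For $n\in\NN$, the divisor $H=H_0+nE$ is ample, and $H^2=H_0^2+nd$ is arbitrarily large. The general fibre is a cuspidal rational curve of degree $d$, so $S_d$ is infinite.
\end{rem}

\end{document}
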